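\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\nn}{\nonumber}
\newcommand{\bn}{{\bar n}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\as}{\alpha_s}
\newcommand{\ab}{\bar\alpha}
\newcommand{\Gc}{\Gamma_{\rm cusp}}
\newcommand{\Lqcd}{\Lambda_{\text{QCD}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eq}[1]{Eq.~\eqref{#1}}
\newcommand{\eqs}[2]{Eqs.~\eqref{#1} and \eqref{#2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\begin{frontmatter}

\title{\textbf{Infrared-Safe Factorization of Angularity Distributions Beyond Jet Broadening}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
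The jet and soft functions in the standard factorization of $e^+e^-$ angularity distributions are infrared safe only for $a<1$. We construct infrared-safe jet and soft functions for thrust-axis angularities with $1<a<2$. They depend on recoil, they need no rapidity regulator, and their overlap is removed from the soft function instead of the jet function. We calculate them at one loop and use them to resum the distribution to next-to-next-to-leading logarithmic accuracy. The result stays valid at and beyond the point where the usual expansion in logarithmic orders diverges. Beyond that point the cross-section is again a product of hard, jet, and soft factors, and it equals the recoil-free cross-section times a calculable power of the angularity. We obtain the normalization of this asymptotic form through relative order $\as$, where it receives a contribution from non-global logarithms.
\end{abstract}

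\end{frontmatter}

\section{Introduction}

A factorization theorem lets us calculate a cross-section with several scales one scale at a time. For this to work, each factor must be calculable by itself, and so must be free of infrared (IR) divergences. Soft-collinear effective theory (SCET) \cite{Bauer:2000yr,Bauer:2001yt} readily supplies candidate jet and soft functions for a given observable, but their infrared safety has to be checked.

Hornig, Lee, and Ovanesyan \cite{Hornig:2009kv} proposed such a check. One adds the real and virtual one-loop integrands and asks whether the surviving region of integration is purely ultraviolet (UV). They applied it to the angularities \cite{Berger:2003iw},
\begin{equation}
\label{tauadef}
\tau_a=\frac1Q\sum_i k_{Ti}\,\ee^{-\abs{\eta_i}(1-a)}\,,
\end{equation}
where $Q$ is the center-of-mass energy, and the transverse momenta and rapidities of the massless final-state particles refer to the thrust axis. Although $\tau_a$ is infrared safe for every $a<2$, they found that the jet and soft functions pass the test only for $a<1$.

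Much has been learned since. For $a<1$ the distributions are known to next-to-next-to-leading logarithmic (NNLL) accuracy with two-loop constants \cite{Bell:2018gce}, and the soft anomalous dimension is known at two \cite{Bell:2018vaa,Bauer:2020npd} and three loops \cite{Aglietti:2026}. Jet broadening, $a=1$, factorizes once recoil and rapidity divergences are accounted for \cite{Becher:2011pf,Chiu:2012ir}. If the thrust axis is replaced by a recoil-free axis, a single formula covers all $a<2$, with the hierarchy of jet and soft scales inverted for $a>1$ \cite{Larkoski:2014uqa}.

Less is known for the original observable in the range $1<a<2$. Budhraja, Jain, and Procura \cite{Budhraja:2019mcz} extended the broadening formula to this range and evaluated the cross-section at one loop, and the one-loop jet function with recoil was computed numerically in Ref.~\cite{Basdew-Sharma:2020wva}. The most accurate prediction is the NNLL result of Banfi, El-Menoufi, and Monni \cite{Banfi:2018mcq}, obtained without a factorization theorem. For $a>1$, however, $\tau_a$ is dominated by a vector sum of transverse momenta. The expansion in logarithmic orders of such an observable diverges at a finite value of $\as\ln\tau_a$, and each higher order diverges more strongly \cite{Banfi:2001bz,Dasgupta:2001eq}. To our knowledge there has been no prediction for the angularities at or beyond this point.

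In this Letter we show that the range $1<a<2$ has a factorization, \eq{factorization}, whose jet and soft functions both pass the test of Ref.~\cite{Hornig:2009kv} in pure dimensional regularization. We then solve it. The result, \eq{main}, is an NNLL formula that holds on both sides of the divergence and through it, for all small $\tau_a$ at which the jet scale is perturbative. Beyond the divergence it reduces to the explicit form in \eq{asymptotic}. There the leading logarithms themselves differ from those of the usual expansion.

Several of our tools come from transverse-momentum resummation. The collinear-soft modes we use are of the kind introduced for double-differential spectra in Ref.~\cite{Procura:2014cba} and developed in Refs.~\cite{Lustermans:2016nvk,Lustermans:2019plv,Makris:2020ltr}. Dominance by a saddle point in impact parameter is the mechanism of Parisi and Petronzio \cite{Parisi:1979se,Collins:1984kg}, and Dasgupta and Salam \cite{Dasgupta:2001eq} treated the analogous divergence of the broadening in deep-inelastic scattering. We establish our one-loop statements by explicit integration and bounds. Our all-order statements are derived at leading power by the usual mode analysis of SCET, and have the same standing as other SCET factorization theorems.

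\section{Angularity Distributions with Recoil in SCET}
\label{sec:SCET}

Throughout we take $1<a<2$ and write
\begin{equation}
c=a-1\,,\qquad \kappa=2-a=1-c\,,\qquad \ab=\frac{\as C_F}{2\pi}\,.
\end{equation}
A particle in the hemisphere of the light-like direction $n$, with momentum fraction $z=\bn\cdot k/Q$, contributes
\begin{equation}
\label{weight}
\frac{k_T}{Q}\,\ee^{c\eta}=z^{c}\Bigl(\frac{k_T}{Q}\Bigr)^{\kappa}
\end{equation}
to $\tau_a$. We work with the Laplace transform $\tilde\sigma(u)=\int d\tau_a\,\ee^{-u\tau_a}\sigma_0^{-1}d\sigma/d\tau_a$, where $\sigma_0$ is the Born cross-section. With $\ell=\ln(u\ee^{\gamma_E})$, the soft and jet scales are
\begin{equation}
\mu_S=Q\ee^{-\ell}\,,\qquad \mu_J=Q\ee^{-\ell/\kappa}=p_*\ee^{-\gamma_E/\kappa}\,,\qquad p_*=Qu^{-1/\kappa}\,.
\end{equation}
Note that $\mu_J\ll\mu_S$ at large $u$.

The total transverse momentum in each thrust hemisphere vanishes. We impose this condition with impact parameters $\vect b_n$ and $\vect b_\bn$, and associate with each the scale $\mu_b=b_0/b$, where $b_0=2\ee^{-\gamma_E}$. Decoupling the soft and collinear fields, without expanding the recoil, gives \cite{Chiu:2012ir,Budhraja:2019mcz}
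\begin{equation}
\label{start}
\tilde\sigma(u)=H(Q)\int d^2b_n\,d^2b_\bn\;\frac{J(u,b_n)}{C(u,b_n)}\,\frac{J(u,b_\bn)}{C(u,b_\bn)}\;S(u,\vect b_n,\vect b_\bn)\,.
\end{equation}
This is Eq.~(2.1) of Ref.~\cite{Budhraja:2019mcz} after Laplace and Fourier transformation, with the zero-bin subtraction displayed. It is our starting point.

Here $H$ is the two-jet hard function. The soft function is a matrix element of soft Wilson lines,
\begin{equation}
S(u,\vect b_n,\vect b_\bn)=\frac{1}{N_C}\Tr\langle0|\overline Y_\bn^\dag Y_n^\dag\,
\ee^{-u\hat\tau_a+i\vect b_n\cdot\hat{\vect P}_n+i\vect b_\bn\cdot\hat{\vect P}_\bn}\,Y_n\overline Y_\bn|0\rangle\,,
\end{equation}
where $\hat{\vect P}_{n,\bn}$ measure the transverse momenta in the two hemispheres. The jet function is
\begin{equation}
J(u,b)=\int\frac{d^2p}{(2\pi)^2}\,\ee^{i\vect b\cdot\vect p}\,\bigl\langle\ee^{-u\hat\tau_a}\bigr\rangle_{\vect p}\,.
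\end{equation}
The bracket is the collinear quark two-point function at large momentum $Q$ and total transverse momentum $\vect p$, integrated over the small light-cone momentum and normalized to $1$ at tree level for $u=0$. It is the na\"{\i}ve matrix element, with no subtraction.

The overlap $C(u,b)$ is the Wilson-line matrix element in which particles of \emph{every} rapidity are given the weight in \eq{weight} and the phase $\ee^{i\vect b\cdot\vect k}$. Dividing by it implements the zero-bin subtraction \cite{Manohar:2006nz,Lee:2006nr,Idilbi:2007ff}. For $b\neq0$, $J$ and $C$ have the same rapidity divergence, which cancels in their ratio.

Now consider
\begin{equation}
Z(u)=C(u,0)\,.
\end{equation}
A boost along the thrust axis leaves the Wilson lines invariant and rescales $u$. Thus $Z$ is scaleless, and equals $1$ in dimensional regularization. As Ref.~\cite{Hornig:2009kv} emphasized, such a factor still determines which poles are IR and which are UV. In a matching calculation the overlap should be removed from the function at the higher scale. For $a<1$ that is the jet function, but for $a>1$ it is the soft function. We therefore define
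\begin{equation}
\label{defs}
\cJ(u,b)=J(u,b)\,\frac{Z(u)}{C(u,b)}\,,\qquad
\cS(u,\vect b_n,\vect b_\bn)=\frac{S(u,\vect b_n,\vect b_\bn)}{Z(u)^2}\,,
\end{equation}
so that
\begin{equation}
\label{factorization}
\tilde\sigma(u)=H(Q;\mu)\int d^2b_n\,d^2b_\bn\;\cJ(u,b_n;\mu)\,\cJ(u,b_\bn;\mu)\,\cS(u,\vect b_n,\vect b_\bn;\mu)\,.
\end{equation}
In the next two sections we test $\cS$ and $\cJ$ at one loop, in $d=4-2\epsilon$ dimensions.

\section{Divergences in the Soft Function}

We use the $\overline{\rm MS}$ measure
\begin{equation}
[dk]=\frac{\ee^{\gamma_E\epsilon}\mu^{2\epsilon}}{\pi^{1-\epsilon}}\frac{d^{2-2\epsilon}k}{k^2}\,,
\end{equation}
where $k=\abs{\vect k}$ is the transverse momentum. A real soft gluon is emitted with weight $2\ab\,[dk]\,d\eta$, and the virtual graphs give the same weight with the opposite sign. Let $E=\exp(-uk\ee^{c\eta}/Q)$. One hemisphere of $S$, and the function $Z$, then receive the corrections
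\begin{equation}
\label{softpieces}
2\ab\int[dk]\int_0^\infty d\eta\,\bigl(E\,\ee^{i\vect b\cdot\vect k}-1\bigr)
\qquad\text{and}\qquad
2\ab\int[dk]\int_{-\infty}^\infty d\eta\,(E-1)\,,
\end{equation}
respectively.

To see the regions, set $b=0$ and think of $E$ as a step function. The first integral in \eq{softpieces} survives in the region $\eta>0$, $k>(Q/u)\ee^{-c\eta}$. This reaches $k=0$ as $\eta\to\infty$, which is the IR divergence found in Ref.~\cite{Hornig:2009kv}. The second integral survives above the same boundary, but at all $\eta$. Their difference is left with
\begin{equation}
\label{softregion}
\eta<0\,,\qquad k>\frac Qu\,\ee^{c\abs{\eta}}\,.
\end{equation}
This region lies entirely above $k=Q/u$ and is purely UV. It is the region that the ordinary soft function has at the reflected value $2-a<1$, counted with the opposite sign.

Restoring $b$ and the exponential, the one-loop correction is
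\begin{equation}
\label{S1}
\cS^{(1)}=2\ab\sum_{h=n,\bn}\int[dk]\left[\int_{-\infty}^0d\eta\,(1-E)+\int_0^\infty d\eta\,E\,\bigl(\ee^{i\vect b_h\cdot\vect k}-1\bigr)\right].
\end{equation}
The first term converges absolutely for $0<\epsilon<1/2$, so its poles are UV. With $L_S=\ln(\mu^2/\mu_S^2)$, its sum over hemispheres is
\begin{equation}
\frac{2\ab}{c}\,\frac{\ee^{\gamma_E\epsilon}\,\Gamma(1-2\epsilon)}{\epsilon^2\,\Gamma(1-\epsilon)}\Bigl(\frac{\mu u}{Q}\Bigr)^{2\epsilon}
=\frac{2\ab}{c}\,\ee^{\epsilon L_S}\left[\frac{1}{\epsilon^2}+\frac{\pi^2}{4}+\cO(\epsilon)\right].
\end{equation}
The second term is finite at $\epsilon=0$. We evaluate it with
\begin{equation}
\int_0^\infty\frac{dk}{k}\,\ee^{-mk}\bigl[1-J_0(bk)\bigr]=\ln\frac{1+\sqrt{1+b^2/m^2}}{2}\,,\qquad m=\frac{u\,\ee^{c\eta}}{Q}\,,
\end{equation}
where $J_0$ is the Bessel function, and take the argument of the logarithm as the remaining integration variable. The renormalized function is
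\begin{equation}
\label{Sren}
\cS=1+\frac{\ab}{c}\left\{L_S^2+\frac{\pi^2}{2}-\sum_{h}\Bigl[\ln^2w_h-2\Li_2(1-w_h)\Bigr]\right\},\qquad
w_h=\frac{1+\sqrt{1+(Qb_h/u)^2}}{2}\,.
\end{equation}
For later use we define $t=\ln(\mu_S/\mu_b)$ and note the limit of large $t$,
\begin{equation}
\label{Slimit}
\ln^2w-2\Li_2(1-w)=2t^2+\frac{\pi^2}{3}+\cO(t\,\ee^{-t})\,.
\end{equation}

\section{Divergences in the Jet Function}
\label{sec:jet}

In this section we set $p_*=1$, except inside $L_J=\ln(\mu^2/\mu_J^2)$. At tree level the jet function is
\begin{equation}
G(b)=\int\frac{d^2p}{(2\pi)^2}\,\ee^{i\vect b\cdot\vect p-\abs{\vect p}^\kappa}\,,\qquad
G(0)=\frac{\Gamma(1+2/\kappa)}{4\pi}\,,\qquad \int d^2b\,G(b)=1\,.
\end{equation}
In bare quantities the Fourier integrals are $(d-2)$-dimensional.

At one loop, let the gluon carry momentum fraction $z$ and transverse momentum $z\vect y+\vect l$, and let the quark carry $(1-z)\vect y$. The total transverse momentum is $\vect y+\vect l$, and the relative one is $(1-z)\vect l$. The measurement gives $u\tau_a=X$, and we define $M$ as its transform,
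\begin{equation}
\label{XM}
X=(1-z)\abs{\vect y}^\kappa+z\abs{\vect y+\vect l/z}^\kappa\,,\qquad
M=\int\frac{d^2y}{(2\pi)^2}\,\ee^{i\vect b\cdot\vect y-X}\,.
\end{equation}
The real graphs are given by the splitting function \cite{Ritzmann:2014mka}. They have the weight $\ab\,[dl]\,dz\,P_\epsilon(z)$, with
\begin{equation}
P_\epsilon(z)=(1-z)^{-2\epsilon}\left[\frac{1+(1-z)^2}{z}-\epsilon z\right].
\end{equation}
We write $P$ for its value at $\epsilon=0$. The virtual graphs subtract the same integral with the tree-level measurement.

In the overlap $d\eta=dz/z$, the fraction $z$ runs to infinity, and $E=\ee^{-v}$ with $v=z^cl^\kappa$. Hence
\begin{equation}
\label{J1}
\cJ^{(1)}=\ab\int[dl]\left\{\int_0^1dz\,P_\epsilon\,\bigl(\ee^{i\vect b\cdot\vect l}M-G\bigr)-G\int_0^\infty dz\,\frac2z\,E\,\bigl(\ee^{i\vect b\cdot\vect l}-1\bigr)\right\}.
\end{equation}
Adding and subtracting terms, we write this as $\cJ^{(1)}=\ab\,[\,G(b)\,I_J+\Delta(b)\,]$, where
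\begin{align}
I_J&=\int[dl]\int_0^1dz\,P_\epsilon\,(E-1)\,,\label{IJ}\\
\Delta(b)&=\int[dl]\int_0^1dz\,P_\epsilon\,\ee^{i\vect b\cdot\vect l}\,(M-GE)\nn\\
&\quad+G\int[dl]\,\bigl(\ee^{i\vect b\cdot\vect l}-1\bigr)\left[\int_0^1dz\,\Bigl(P_\epsilon-\frac2z\Bigr)E-\int_1^\infty dz\,\frac2z\,E\right].\label{Delta}
\end{align}

The region that survives in $I_J$ is
\begin{equation}
0<z<1\,,\qquad l>z^{-c/\kappa}\,.
\end{equation}
For $a<1$ this boundary would fall to $l=0$ as $z\to0$, which is why a zero-bin subtraction was needed in Ref.~\cite{Hornig:2009kv}. For $a>1$ it rises instead, and the region is purely UV as it stands. Indeed, $I_J$ converges absolutely for $0<\epsilon<\kappa/2$, and
\begin{equation}
I_J=\frac{\ee^{\gamma_E\epsilon}\mu^{2\epsilon}}{\Gamma(1-\epsilon)}\,\frac2\kappa\,\Gamma\Bigl(-\frac{2\epsilon}{\kappa}\Bigr)\int_0^1dz\,P_\epsilon\,z^{2c\epsilon/\kappa}\,.
\end{equation}
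The $z$ integral is $\kappa/(c\epsilon)-3/2+\epsilon\,[2\pi^2/3-3+7c/(2\kappa)]+\cO(\epsilon^2)$. Therefore
\begin{align}
I_J&=-\frac{\kappa}{c\,\epsilon^2}+\frac1\epsilon\Bigl(\frac32-\frac\kappa cL_J\Bigr)-\frac{\kappa}{2c}L_J^2+\frac32L_J+j_1+\cO(\epsilon)\,,\label{IJexp}\\
j_1&=3-\frac{2\pi^2}{3}-\frac{7c}{2\kappa}-\frac{\pi^2(4-\kappa^2)}{12\,c\,\kappa}\,.\label{j1}
\end{align}

It remains to show that $\Delta$ is finite. Write $GE$ in the form of \eq{XM}, with $X$ replaced by $X_0=\abs{\vect y}^\kappa+v$. Since $\kappa<1$, the function $\abs{\,\cdot\,}^\kappa$ obeys the triangle inequality. Applying it to $\abs{\vect y+\vect l/z}^\kappa$ in the two possible ways gives
\begin{equation}
\label{triangle}
0\le X_0-X\le2\min\bigl(z\abs{\vect y}^\kappa,\,v\bigr)\,.
\end{equation}
We combine this with $\ee^{-X}-\ee^{-X_0}\le(X_0-X)\,\ee^{-X}$ and distinguish three cases.

For $z\le1/4$ we have $X\ge\abs{\vect y}^\kappa/2+v$, so $\abs{M-GE}$ is at most a constant times $\min(z,v)\,\ee^{-v}$. For $z>1/4$ and $v\le1$ we have $X\ge\abs{\vect y}^\kappa-1$, so it is at most a constant times $v$. For $z>1/4$ and $v>1$, the triangle inequality gives $8X\ge\abs{\vect y+\vect l/z}^\kappa+(1-z)v$, and we bound $M$ and $GE$ separately. In all three cases,
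\begin{equation}
\label{bound}
\abs{M-GE}\le\text{const}\times\min(z,v)\,\ee^{-(1-z)v/8}\,,
\end{equation}
with a constant independent of $b$. At fixed $z$, $dl^2/l^2=(2/\kappa)\,dv/v$. The $v$ integral of \eq{bound} then behaves as $z\ln(1/z)$ at small $z$, which cancels the pole of $P$, and it has only a logarithmic singularity at $z=1$. Thus the first line of \eq{Delta} is finite at $\epsilon=0$.

In the second line, the square bracket grows at most logarithmically as $l\to0$ and falls like $l^{-\kappa/c}$ as $l\to\infty$, while $\lvert\ee^{i\vect b\cdot\vect l}-1\rvert\le\min(2,bl)$. This line is finite too. The same bounds give convergence for $0<\epsilon<\kappa/2$.

We conclude that $\cS^{(1)}$ and $\cJ^{(1)}$ both converge in the strip $0<\epsilon<\kappa/2$, with no other regulator. All their poles are UV and independent of $b$. The strip is non-empty for every $a<2$.

The bounds also show, by dominated convergence, that $\Delta(b)$ has a finite limit as $b\to0$. Only the first line of \eq{Delta} contributes to it. Treating transverse vectors as complex numbers, setting $\vect l=z\,\zeta\,\vect y$, and integrating over $\vect y$, we find
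\begin{equation}
\label{Delta0}
\Delta_0\equiv\frac{\Delta(0)}{G(0)}=\int_0^1dz\,P(z)\int\frac{d^2\zeta}{\pi\abs{\zeta}^2}
\left[\bigl(1-z+z\abs{1+\zeta}^\kappa\bigr)^{-2/\kappa}-\bigl(1+z\abs{\zeta}^\kappa\bigr)^{-2/\kappa}\right].
\end{equation}

As a check, we can continue the $b=0$ expressions to thrust, $\kappa=2$ and $c=-1$, where the integral over the total transverse momentum is a trivial Gaussian. There $X=\abs{\vect y+\vect l}^2+(1-z)l^2/z$, so $\Delta_0=-\int_0^1dz\,P\ln(1-z)=\pi^2/3-5/4$. This gives $j_1+\Delta_0=7/2-\pi^2/3$, the known constant of the inclusive quark jet function in Laplace space \cite{Becher:2006mr}.

\section{Higher Orders and Resummation}

We next determine the divergences of $\cS$ and $\cJ$ beyond one loop. In the soft function every particle contributes at least $k_T/Q$ to $\tau_a$. The factor $\ee^{-u\hat\tau_a}$ therefore suppresses real radiation at large $k_T$. At large $\abs{\eta}$ it confines the radiation to $k_T\to0$, where the Fourier phase is trivial. No singular region is sensitive to $b$, and so
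\begin{equation}
\phi(u,\vect b_n,\vect b_\bn)=\frac{\cS(u,\vect b_n,\vect b_\bn)}{\cS(u,0,0)}
\end{equation}
is finite and independent of $\mu$.

For the denominator, let $S[a',a]$ be the soft function at $b=0$ with exponent $a'$ in the $\bn$ hemisphere and $a$ in the $n$ hemisphere. For $a'=2-a$ the weight is $\ee^{c\eta}$ at all rapidities, so $S[2-a,a]=S[a,2-a]=Z$. Consider
\begin{equation}
\label{Bratio}
B=\frac{S[a,a]\;S[2-a,2-a]}{S[2-a,a]\;S[a,2-a]}=\cS(u,0,0)\;S[2-a,2-a]\,.
\end{equation}
The region collinear to each Wilson line factorizes and depends only on the exponent in its own hemisphere. It therefore cancels in $B$. At fixed rapidity, the limits $k_T\to0$ and $k_T\to\infty$ depend on neither exponent, and they cancel as well. Thus $B$ is finite, and the divergences of $\cS$ are the inverse of those of the ordinary soft function at $2-a<1$. That function is infrared safe to all orders \cite{Berger:2003iw}, so $\cS$ is too.

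In the normalization of Ref.~\cite{Bell:2018vaa}, the evolution equation is
\begin{equation}
\label{RGS}
\frac{d\ln\cS}{d\ln\mu}=\frac{1}{a-1}\left[4\Gc\ln\frac{\mu}{\mu_S}-2\gamma^S(a)\right],
\end{equation}
with $\Gc=2\ab+\cO(\as^2)$ and $\gamma^S=\cO(\as^2)$. Since $B$ does not depend on $\mu$, we obtain the all-order relation
\begin{equation}
\label{reflection}
\gamma^S(a)=\gamma^S(2-a)\,.
\end{equation}
The two-loop coefficient, given in Eqs.~(17) and (26) of Ref.~\cite{Bell:2018vaa}, has this symmetry: it depends on the exponent only through the product $F_AF_B$ of that reference, which is invariant under the reflection. At $a=0$, \eq{reflection} is the known equality of the thrust and Drell--Yan threshold anomalous dimensions. It also carries the three-loop values of Ref.~\cite{Aglietti:2026} over to our range.

In the jet function, an emission of relative transverse momentum $l$ changes $u\tau_a$ by at most a constant times $(l/p_*)^\kappa$, however small its energy. Real and virtual contributions therefore cancel as $l\to0$, uniformly in $z$, and $J(u,0)$ is infrared safe.

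Now take $b\ll1/\mu_J$. By \eq{weight}, a particle with $k_T\sim1/b$ escapes exponential suppression only if $z\lesssim(b\mu_J)^{\kappa/c}\ll1$. Such a particle is soft and lies far outside the energetic core of the jet, which it sees as a single Wilson line. The core, in turn, has transverse momentum of order $\mu_J$ and a trivial Fourier phase. Hence $J(u,b)=J(u,0)\,C(u,b)/Z(u)$ up to powers of $b\mu_J$, that is,
\begin{equation}
\label{Jlimit}
\cJ(u,b)\to J(u,0)\qquad\text{as}\qquad b\mu_J\to0\,.
\end{equation}
We verified this at one loop in Sec.~\ref{sec:jet}. For any $b$, the $b$-dependent divergences of $J$ come from the same region $z\to0$ and are divided out by $C/Z$. So $\cJ$ has the divergences of $J(u,0)$, and it contains no large logarithms at $\mu=\mu_J$ for any $b\lesssim1/\mu_J$.

All large logarithms of $b$ are thus in $\phi$. For $\mu_b\ll\mu_S$, wide-angle gluons with $k_T\sim\mu_b$ do not contribute to $\tau_a$. Gluons with the same $k_T$ and rapidity $\eta\sim t/c$ do contribute, but they are far from the hemisphere boundary and are described by $C$. As in Refs.~\cite{Procura:2014cba,Lustermans:2019plv}, the soft function refactorizes,
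\begin{equation}
\label{refactor}
\cS(u,\vect b_n,\vect b_\bn;\mu)=S_T(\vect b_n,\vect b_\bn;\mu,\nu)\;C(u,b_n;\mu,\nu)\;C(u,b_\bn;\mu,\nu)\,,
\end{equation}
up to powers of $\mu_b/\mu_S$. Here $S_T$ measures only the two transverse momenta, and the rapidity scale $\nu$ cancels in the product.

The rapidity divergence of $C$ arises at $\eta\to-\infty$, where only transverse momentum is measured. Hence $d\ln C/d\ln\nu=-K(b,\mu)$, with $K$ the Collins--Soper kernel \cite{Collins:1984kg}. At $\mu=\mu_b$ it is \cite{Becher:2010tm}
\begin{equation}
K(\as)=\Bigl(\frac{\as}{4\pi}\Bigr)^2C_F\left[\Bigl(28\zeta_3-\frac{808}{27}\Bigr)C_A+\frac{224}{27}T_Fn_f\right]+\cO(\as^3)\,.
\end{equation}
By boost invariance, $C$ depends on $u$ and $\nu$ only through $\nu\,u^{1/c}$. It follows that
\begin{equation}
\label{uequation}
\frac{\partial\ln\cS}{\partial\ln u}=-\frac1c\bigl[K(b_n,\mu)+K(b_\bn,\mu)\bigr]\,.
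\end{equation}

For $\vect b_n=\vect b_\bn$ and $\mu=\mu_b$, we integrate \eq{uequation} and fix the constant from \eqs{Sren}{Slimit}. This gives $c\ln\cS=2tK-\pi^2\ab/6$, with the coupling at $\mu_b$. We evolve to $\mu_S$ with \eq{RGS} and divide by $\cS(u,0,0;\mu_S)$. The result is $\phi=\ee^{-2R(t)}$, with
\begin{equation}
\label{R}
R(t)=\frac1c\left\{\int_{\mu_b}^{\mu_S}\frac{d\mu}{\mu}\Bigl[2\Gc\ln\frac{\mu_S}{\mu}+\gamma^S\Bigr]-t\,K\bigl(\as(\mu_b)\bigr)+\frac{\pi^2}{12}\bigl[\ab(\mu_b)+3\ab(\mu_S)\bigr]\right\}.
\end{equation}
Under the integral the coupling is evaluated at $\mu$. The omitted constants are $\cO(\as^2)$.

For unequal impact parameters we write $\phi=\ee^{-R(t_n)-R(t_\bn)}\,\cN$. Because \eq{uequation} is a sum over hemispheres, $\cN$ does not depend on $u$, and by \eq{Sren} it has no one-loop term. It contains the non-global logarithms of $S_T$. The leading one comes from two strongly ordered gluons in opposite hemispheres, and has the same coefficient as for hemisphere masses \cite{Dasgupta:2001sh,Kang:2020yqw},
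\begin{equation}
\label{NGL}
\cN=1-\frac{\pi^2}{3}C_FC_A\Bigl(\frac{\as}{2\pi}\Bigr)^2(t_n-t_\bn)^2+\dots\,.
\end{equation}
The coupling is evaluated at $\sqrt{\mu_{b_n}\mu_{b_\bn}}$. The omitted terms have at most one logarithm at order $\as^2$, and at most $m$ at order $\as^m$.

Finally, the hard function is $H=1+\ab\,(7\pi^2/6-8)$ at $\mu=Q$. It obeys $d\ln H/d\ln\mu=4\Gc\ln(Q/\mu)+\gamma^H$, where $\gamma^H=-6\ab+\dots$ is twice the $\gamma^V$ of Ref.~\cite{Becher:2006mr}. The poles in \eq{IJexp} cancel those of $H$ and $\cS$, as they must. Evolving every factor in \eq{factorization} to $\mu_J$, we arrive at our main result,
\begin{equation}
\label{main}
\tilde\sigma(u)=U(u)\int d^2b_n\,d^2b_\bn\;j(b_n)\,j(b_\bn)\;\ee^{-R(t_n)-R(t_\bn)}\,\cN\,,
\end{equation}
where
\begin{align}
j(b)&=G(b)+\ab(\mu_J)\bigl[j_1G(b)+\Delta(b)\bigr]\,,\\
\ln U&=\ab(Q)\Bigl(\frac{7\pi^2}{6}-8\Bigr)+\frac{\pi^2}{2c}\,\ab(\mu_S)
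-\int_{\mu_J}^{Q}\frac{d\mu}{\mu}\Bigl[4\Gc\ln\frac Q\mu+\gamma^H\Bigr]
+\frac1c\int_{\mu_J}^{\mu_S}\frac{d\mu}{\mu}\Bigl[4\Gc\ln\frac{\mu_S}{\mu}+2\gamma^S\Bigr].\label{U}
\end{align}
Dimensions are restored by $G(b)\to p_*^2\,G(bp_*)$, and likewise for $\Delta$. NNLL accuracy requires $\Gc$ and the running coupling at three loops, and $\gamma^H$, $\gamma^S$, and $K$ at two. Up to an $\cO(\as)$ jet constant, $U$ is the transform of the distribution about a recoil-free axis \cite{Larkoski:2014uqa}.

The integrals in \eq{main} run over $\mu_{\min}<\mu_b<\mu_S$, with $\Lqcd\ll\mu_{\min}\ll\mu_J$. We show in Sec.~\ref{sec:small} that neither end matters.

Writing $\tilde\sigma=\ee^{\Phi(\ell)}$ and $L=\ln(1/\tau_a)$, the cumulative distribution follows from the standard inversion formula \cite{Almeida:2014uva},
\begin{equation}
\label{inversion}
\Sigma(\tau_a)=\ee^{\Phi(L)}\left[1+\frac12\Phi''(L)\,\frac{\partial^2}{\partial s^2}+\dots\right]\frac{\ee^{-\gamma_Es}}{\Gamma(1+s)}\bigg|_{s=-\Phi'(L)}\,.
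\end{equation}

We can check \eq{main} at $\cO(\as)$. The two-dimensional Fourier transform of a power gives
\begin{equation}
\label{Mellin}
\mathcal M(r)\equiv\int d^2b\;G(b)\Bigl(\frac{\mu_b}{\mu_J}\Bigr)^{r}
=\ee^{\gamma_Erc/\kappa}\,\frac{\Gamma(1-r/2)\,\Gamma(1+r/\kappa)}{\Gamma(1+r/2)}\,,\qquad-\kappa<r<2\,.
\end{equation}
With weight $G$, the variable $t$ therefore has mean $t_J=\ln(\mu_S/\mu_J)=c\ell/\kappa$ and variance $\pi^2/(6\kappa^2)$. Integrating \eq{Delta} over $\vect b$ sets the total transverse momentum to zero, after which the $l$ integrals are elementary:
\begin{equation}
\int d^2b\,\Delta(b)=\frac{2\pi^2}{3}-\frac52+\frac2\kappa\Bigl(\frac{\pi^2}{3c}+\frac{7c}{4}-f_a\Bigr)\,,\qquad
f_a=\int_0^1dz\,P(z)\ln\bigl[z^c+(1-z)^c\bigr]\,.
\end{equation}
Collecting terms, we find
\begin{equation}
\tilde\sigma=1+\ab\left[-\frac{4\ell^2}{\kappa^2}+\frac{6\ell}{\kappa}+\pi^2-7-\frac{2\pi^2}{3\kappa^2}-\frac{4f_a}{\kappa}\right],
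\end{equation}
and \eq{inversion} gives
\begin{equation}
\label{oneloop}
\Sigma=1+\ab\left[-\frac{4L^2}{\kappa^2}+\frac{6L}{\kappa}+\pi^2-7-\frac{4f_a}{\kappa}\right].
\end{equation}
The logarithms agree with Eq.~(2.10) of Ref.~\cite{Budhraja:2019mcz}.

The constant can be confirmed independently. For three partons the total broadening is $B_T=k_T/Q$, and at leading power $\tau_a=B_T^\kappa\,[z^c+(1-z)^c]$. Normalized to $\sigma_0$, the cumulative distribution of $B_T$ is $1+\ab\,(-4\ln^2B_T-6\ln B_T+\pi^2-7)$ \cite{Catani:1992jc}. The factor in square brackets shifts each hemisphere by $-2\ab f_a/\kappa$, which reproduces \eq{oneloop}.

\section{The Limit of Small Angularity}
\label{sec:small}

We now evaluate \eq{main} for $\as\to0$ at fixed $\as\ell$, with $\mu_J\gg\Lqcd$. The pole of \eq{Mellin} at $r=-\kappa$ reflects the tail $G\sim b^{-2-\kappa}$, which radiative corrections modify by logarithms. The region $t\gg t_J$, and with it the dependence on $\mu_{\min}$, is therefore power suppressed.

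For $t\ll t_J$, $j(b)$ is constant by \eq{Jlimit}. Since $d^2b\propto\ee^{2t}dt$, each hemisphere then has the weight $\ee^{2t-R(t)}$. The slope
\begin{equation}
\label{slope}
R'(t)=\frac2c\,\Gc\bigl(\as(\mu_b)\bigr)\,t+\cO(\as)
\end{equation}
increases with $t$. The weight thus has a single maximum, at the point $t_0$ where $R'(t_0)=2$, and the integral is dominated by the smaller of $t_J$ and $t_0$. Both are of order $1/\as$, so the region $t\lesssim1$ is exponentially suppressed. Which of the two is smaller depends on
\begin{equation}
r_J=R'(t_J)=\frac{2C_F}{\pi}\,\as(\mu_J)\ln\frac{Q}{\mu_J}+\cO(\as)\,.
\end{equation}

In every case the width of the dominant region in $t$ is at most of order $(R'')^{-1/2}\sim\as^{-1/2}$. The terms omitted from \eq{NGL} are then at most $\cO(\as^{3/2})$, and those omitted from $j$, $R$, and $U$ are $\cO(\as^2)$. Apart from power corrections, \eq{main} therefore has a relative error $\cO(\as^{3/2})$, uniformly across $r_J=2$.

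For $r_J<2$ we may expand $R$ about $t_J$. At leading order each hemisphere gives $\ee^{-R(t_J)}\mathcal M(r_J)$, and the variable in \eq{inversion} is $s=2r_J/\kappa$. The next-to-leading logarithmic result is
\begin{equation}
\label{NLL}
\Sigma=\exp\left\{-\int_{\mu_J}^{Q}\frac{d\mu}{\mu}\Bigl[4\Gc\ln\frac Q\mu+\gamma^H\Bigr]\right\}
\frac{\ee^{-2\gamma_Er_J}}{\Gamma(1+2r_J/\kappa)}\left[\frac{\Gamma(1-r_J/2)\,\Gamma(1+r_J/\kappa)}{\Gamma(1+r_J/2)}\right]^2,
\end{equation}
with $\mu_J=Q\tau_a^{1/\kappa}$. This is the usual expansion in logarithmic orders, and it has a double pole at $r_J=2$. Higher terms in the Taylor series of $R$ produce derivatives of $\mathcal M$, and hence stronger poles. Near the pole,
\begin{equation}
\mathcal M(r)\simeq\frac{A}{2-r}\,,\qquad
A=\frac{2\pi b_0^2\,G(0)}{\mu_J^2}=2\,\ee^{2\gamma_Ec/\kappa}\,\Gamma(1+2/\kappa)\,.
\end{equation}

For $\abs{2-r_J}\lesssim\sqrt{\as}$ we must keep $R''=R''(t_J)$ in the exponent. On the scale $\as^{-1/2}$, $G$ acts as a step function at $t=t_J$. Up to relative corrections $\cO(\sqrt{\as})$, each factor $\mathcal M(r_J)$ is replaced by
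\begin{equation}
\label{crossover}
A\int_{-\infty}^0dt'\,\ee^{(2-r_J)t'-R''t'^2/2}=A\sqrt{\frac{\pi}{2R''}}\;\ee^{x^2}\erfc(x)\,,\qquad x=\frac{2-r_J}{\sqrt{2R''}}\,.
\end{equation}
This tends to $A/(2-r_J)$ at large positive $x$, and is finite at $r_J=2$.

For $r_J>2$ the maximum lies at $b\mu_J\sim\ee^{-(t_J-t_0)}$, which is exponentially small in $1/\as$. We may then set $b=0$ in the jet functions, and \eq{factorization} becomes a product:
\begin{equation}
\label{dual}
\tilde\sigma(u)=H(Q;\mu)\;J(u,0;\mu)^2\int d^2b_n\,d^2b_\bn\;\cS(u,\vect b_n,\vect b_\bn;\mu)\,.
\end{equation}
This is the factorization for $a<1$ with the roles of the two functions exchanged. For $a<1$, the jet function is taken at zero transverse momentum and the soft function is integrated over it. In \eq{dual} the jet function is integrated over transverse momentum, and the soft function is taken at zero transverse momentum in each hemisphere. The soft factor diverges at every fixed order, and exists only after resummation.

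We evaluate it by Laplace's method. Let $\mu_0=\mu_S\ee^{-t_0}$, and define
\begin{equation}
g=\frac{C_F\,\as(\mu_0)}{\pi}\,,\qquad\rho=\frac{\beta_0}{2C_F}\,,\qquad\xi=c\rho\,,\qquad\beta_0=\frac{11}{3}C_A-\frac43T_Fn_f\,.
\end{equation}
At leading order $d\Gc/dt=\rho\,\Gc^2$ and $g\,t_0=c$. Differentiating \eq{slope} at $t_0$ gives
\begin{equation}
R''=\frac{2g}{c}(1+\xi)\,,\qquad R'''=2\rho g\,R''\,,\qquad R''''=6\rho^2g^2R''\,.
\end{equation}
The first correction to the Gaussian integral in each hemisphere is
\begin{equation}
\frac{5R'''^2}{24R''^3}-\frac{R''''}{8R''^2}=\frac{c\,\rho^2g}{24(1+\xi)}\,.
\end{equation}
In addition, the mean of $(t_n-t_\bn)^2$ is $2/R''$, which is of order $1/\as$. The two-loop non-global logarithm in \eq{NGL} is thereby promoted to a correction of order $\as$. Altogether,
\begin{align}
\label{asymptotic}
\tilde\sigma(u)={}&U(u)\,A^2\Bigl(\frac{\mu_J}{\mu_0}\Bigr)^4\,\frac{2\pi\,\ee^{-2R(t_0)}}{R''(t_0)}\nn\\
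&\times\left\{1+2\ab(\mu_J)\,(j_1+\Delta_0)+\frac{\as(\mu_0)}{12\pi}\,\frac{c}{1+\xi}\Bigl(\frac{\beta_0^2}{4C_F}-\pi^2C_A\Bigr)+\cO(\as^{3/2})\right\}.
\end{align}
In the first line, $t_0$, $R$, and $R''$ are to be computed from the full \eq{R}. The constants $j_1$ and $\Delta_0$ are given in \eqs{j1}{Delta0}.

The leading behavior is simple. With one-loop running, $\as(\mu)=2\pi/[\beta_0\ln(\mu/\Lambda)]$, and with $\lambda=\ln(\mu_S/\Lambda)$,
\begin{equation}
R=-\frac2\xi\left[t+\lambda\ln\Bigl(1-\frac t\lambda\Bigr)\right],\qquad
t_0=\frac{\xi\lambda}{1+\xi}\,,\qquad
2t_0-R(t_0)=2\lambda\left[1-\frac{\ln(1+\xi)}{\xi}\right].
\end{equation}
At leading logarithmic accuracy, therefore, $\tilde\sigma/U\simeq(\mu_J/\Lambda)^4(\Lambda/\mu_S)^{4\ln(1+\xi)/\xi}$. Denoting the recoil-free cumulative distribution by $\Sigma_{\rm rf}$, we find for $r_J>2$
\begin{equation}
\label{power}
\frac{d}{d\ln\tau_a}\ln\frac{\Sigma}{\Sigma_{\rm rf}}=\frac{4}{2-a}-\frac{4\ln(1+\xi)}{\xi}+\cO(\as)\,,\qquad\xi=\frac{(a-1)\beta_0}{2C_F}\,.
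\end{equation}
For $a=3/2$ and five flavors the exponent is $5.52$.

The distribution does not become a pure power, as the Drell--Yan transverse-momentum spectrum does \cite{Parisi:1979se}. Gluons whose recoils cancel still contribute to $\tau_a$ directly. This contribution preserves the recoil-free Sudakov factor, and it makes the saddle point move with $\tau_a$.

At one loop the transition $r_J=2$ occurs at
\begin{equation}
\mu_J=\Lambda\Bigl(\frac Q\Lambda\Bigr)^{2C_F/(2C_F+\beta_0)},
\end{equation}
for every $a$. This scale grows with $Q$, so the regime of \eq{asymptotic} is perturbative at sufficiently high energy. At the $Z$ pole, however, it is only about $0.5$~GeV, and hadronization corrections must be included before this regime can be compared with existing data.

\section{Conclusions}

The failure of infrared safety found in Ref.~\cite{Hornig:2009kv} can be repaired for all $1<a<2$. Keeping the recoil, and removing the overlap from the soft function, gives jet and soft functions whose regions of integration are purely ultraviolet. Jet broadening is then the only infrared-safe angularity whose jet and soft functions need a rapidity regulator. The divergences for $a>1$ are the mirror images of those at $2-a$, so the anomalous dimensions already known for $a<1$ are all that is needed.

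The same factorization gives an NNLL prediction that remains valid where the expansion in logarithmic orders fails. The pole of that expansion marks a smooth transition to a regime in which the cross-section is again a simple product, and differs from the recoil-free one by the power in \eq{power}.

Our results hold at leading power and at fixed $a$, and they are not uniform as $a\to1$. We have checked them against the full $\cO(\as)$ singular cross-section and against the thrust jet function. We have not evaluated them numerically, nor compared the NNLL terms below the transition one by one with those of Ref.~\cite{Banfi:2018mcq}.

\end{document}
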